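\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\newtheorem{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\In}{\mathit{In}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\ELI}{\mathcal{ELI}_{\mathsf{lhs}}}
\newcommand{\EL}{\mathcal{EL}_{\mathsf{lhs}}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\Sqcap}{\mathop{\mbox{\Large$\sqcap$}}}

\title{Refuting the Polynomial Query Learnability of\\ First-Order Horn Rule Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horn rules are a basic formalism for deductive databases, ontologies and inductive logic programming. In the propositional case they can be learned exactly with polynomially many membership and equivalence queries. For function-free first-order Horn rules, however, the known algorithms are exponential in the number of variables, and it has been open whether a polynomial bound is possible. In this paper, we prove that it is not. The lower bound is unconditional, and it holds both for learning from interpretations and for learning from entailment. It applies to Datalog programs of arity two, and to Datalog programs over one fixed schema. We also show that the description logic $\EL$, a core fragment of OWL~2~RL, ceases to be polynomial query learnable when inverse roles are added, which answers a question of Konev, Lutz, Ozaki and Wolter.
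\end{abstract}

\section{Introduction}

Function-free Horn rules appear in databases as Datalog programs and full tuple-generating dependencies, in the Semantic Web as the logical core of OWL~2~RL, and in inductive logic programming as a standard hypothesis language. Writing such rules by hand is difficult, since a domain expert who can judge concrete cases is often unable to formulate the general rules behind them.

A standard model of this situation is \emph{exact learning} \citep{Angluin88}. A learner has to identify an unknown target theory by putting membership queries and equivalence queries to a teacher. Examples are either finite structures (\emph{learning from interpretations}) or rules (\emph{learning from entailment}). A language is \emph{polynomial query learnable} if polynomially many queries of polynomial size suffice, however much computation is done between them. Propositional Horn theories are learnable in both settings, even in polynomial time \citep{AFP92,FP93}.

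Two lines of work have tried to lift this result to first-order rules. The first one admits rule bodies of any shape. \citet{Khardon99} gave algorithms for all function-free Horn expressions, and \citet{AK02} treated closed Horn expressions, which may contain function symbols. Khardon's algorithms are polynomial in the number of clauses and relation symbols, but exponential in the arity and in the number of variables per clause. The second line obtains polynomial bounds by restricting the rules. Thus, \citet{CDK13} learned GAV schema mappings, which have no recursion, and \citet{KLOW18} learned ontologies in the description logic $\EL$, which are recursive but have directed trees as rule bodies.

It has remained unknown whether such restrictions are necessary. \citet{Khardon99} singled out the exponential dependence on the number of variables as the main gap between his upper and lower bounds. Later lower bounds are polynomial \citep{AK06a}, or concern only particular algorithms or membership queries alone \citep{AK06b}. In the second line, \citet{KLOW18} left open whether $\EL$ is still polynomially learnable with inverse roles, that is, when the edges of a rule body may point in either direction. We write $\ELI$ for this extension.

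This paper answers both questions in the negative, through three results. Firstly, Datalog programs with only unary and binary relations are not polynomial query learnable, even if the learner may propose arbitrary function-free Horn expressions. Secondly, the same is true over a single fixed schema with four relation symbols. Thirdly, $\ELI$-ontologies are not polynomial query learnable. In each case, when the target and all counterexamples have size at most $s$, the learner can be forced to ask queries of total size $s^{\Omega((\log\log s)^{1/5})}$. The bounds hold for randomized learners and use no complexity-theoretic assumption.

\section{Preliminaries}

\paragraph{Instances}
We write $[k]$ for $\{1,\dots,k\}$. A \emph{schema} is a finite set of relation symbols of positive arity. An \emph{instance} $I$ consists of a finite nonempty domain $\dom(I)$ and a set of \emph{facts} over it. Its \emph{size} $\size I$ is the number of elements plus the number of facts. An instance with only unary and binary facts is \emph{tree-shaped} if the undirected multigraph on $\dom(I)$ with one edge for each binary fact is a tree.

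\paragraph{Horn Rule Languages}
An \emph{atom} is a relation symbol applied to variables. A \emph{clause} is a universally quantified implication $\beta\rightarrow\alpha$, whose \emph{body} $\beta$ is a finite conjunction of atoms and whose \emph{head} $\alpha$ is an atom or $\bot$. An assignment \emph{violates} the clause in $I$ if it makes $\beta$ true and $\alpha$ false. A \emph{Horn expression} is a finite set of clauses. A \emph{Datalog rule} is a clause whose head is an atom with all its variables in the body, and a \emph{Datalog program} is a finite set of such rules. The size of a clause is the number of its body atoms plus one. The size of a Horn expression is one plus the sum of the sizes of its clauses.

Clauses are preserved under induced substructures. Hence, if $\Sigma\not\vDash\delta$ for a Horn expression $\Sigma$ and a clause $\delta$ with $k$ variables, then $\delta$ is violated in a model of $\Sigma$ with at most $\max(k,1)$ elements.

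An \emph{$\mathcal{ELI}$-concept} is built from $\top$ and unary symbols by the constructors $C\sqcap C'$, $\exists F.C$ and $\exists F^-.C$, where $F$ is a binary symbol. An element satisfies $\exists F.C$ (resp., $\exists F^-.C$) if it has an $F$-successor (resp., $F$-predecessor) that satisfies $C$. An \emph{$\ELI$-inclusion} has the form $C\sqsubseteq A$ with $A$ a unary symbol, and an \emph{$\ELI$-ontology} is a finite set of such inclusions. We identify $C\sqsubseteq A$ with the clause $\beta\rightarrow A(x)$, where $\beta$ is the usual tree-shaped translation of $C$ with root $x$.

The following observation lets us treat the two learning settings together.

\begin{lem}\label{lem:clause}
If an instance $I$ is not a model of a Horn expression $\Sigma$, then there is a clause $\delta$ with $\size\delta\le\size I$, $\Sigma\vDash\delta$ and $I\not\models\delta$. If $\Sigma$ is a Datalog program, then $\delta$ is a Datalog rule. If $\Sigma$ is an $\ELI$-ontology and $I$ is tree-shaped, then $\delta$ is an $\ELI$-inclusion.
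\end{lem}

\begin{proof}
Let $h$ violate a clause $\beta\rightarrow\alpha$ of $\Sigma$ in $I$. Regard the elements of $I$ as variables. The clause whose body consists of the facts of $I$ and whose head is $h(\alpha)$ has all the stated properties.
\end{proof}

\paragraph{Exact Learning}
Let $\mathcal C$ and $\mathcal H$ be classes of Horn expressions. A learner is given the schema $\mathscr S$ of an unknown \emph{target} $\Sigma\in\mathcal C$, and it may ask a teacher the following queries over $\mathscr S$:
\begin{enumerate}
\item (\emph{Membership}) Given an instance $I$, is $I\models\Sigma$? Given a clause $\delta$, is $\Sigma\vDash\delta$?
\item (\emph{Equivalence}) Given a \emph{hypothesis} $H\in\mathcal H$, is $H$ logically equivalent to $\Sigma$? If it is, the learner \emph{succeeds}. Otherwise, the teacher returns a \emph{counterexample}.
\end{enumerate}
In learning \emph{from interpretations}, a counterexample is an instance that satisfies exactly one of $H$ and $\Sigma$. In learning \emph{from entailment}, it is a clause entailed by exactly one of them, and it has to be an $\ELI$-inclusion when both are $\ELI$-ontologies. Usually each setting permits only one form of membership query. Permitting both makes our lower bounds stronger. Learners may be randomized, and their running time is not restricted.

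We call $\mathcal C$ \emph{polynomial query learnable} by $\mathcal H$ if there are a learner and a nondecreasing polynomial $p$ such that, for every target and every teacher, the following holds with probability at least $2/3$: the learner succeeds, and at every moment the total size of its queries is at most $p(\size\Sigma+|\mathscr S|+l)$, where $l$ is the size of the largest counterexample received so far.

We say that learning $\mathcal C$ by $\mathcal H$ \emph{costs at least} $f(s)$ if, for infinitely many $s$, there is a schema with at most $s$ symbols such that the following holds. For every learner there are a target of size at most $s$ and a teacher such that, with probability at least $1/2$, the learner neither succeeds nor receives a counterexample of size greater than $s$ while the total size of its queries is at most $f(s)$. In this case a polynomial as above must satisfy $p(3s)>f(s)$ for all these $s$. So a superpolynomial $f$ rules out polynomial query learnability.

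\section{Datalog}

This section proves the lower bound for Datalog programs of arity two. We begin with an adversary argument that will also be used in the next two sections.

\paragraph{Labels and Tests}
Fix an integer $w\ge2$, and let $D=w^2+7w$ and $K=wD^2$. Choose a prime $q$ with $2^{2^{2K}}<q\le 2\cdot2^{2^{2K}}$, and let
\[
n=q^w,\qquad s=n^6,\qquad T=n^{w-1}.
\]
Then $T=s^{(w-1)/6}$ and $\log\log s=\Theta(w^5)$. Hence $T=s^{\Omega((\log\log s)^{1/5})}$.

A \emph{label of type $i$} is a pair $(i,f)$, where $i\in[w]$ and $f$ is one of the $n$ polynomials of degree less than $w$ over $\mathbb F_q$. Let $L$ be the set of all labels. A \emph{selection} is a subset of $L$ with exactly one label of each type. There are $n^w$ selections, and $n^w>2T$.

A \emph{test} is a pair $t=(\kappa,v)$ with $\kappa\in[K]\subseteq\mathbb F_q$ and $v\in\mathbb F_q^w$, so there are $Kn$ tests. Let
\[
L_t=\{(i,f)\in L: f(\kappa)=v_i\}.
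\]
A selection $\sigma$ \emph{passes} $t$ if $\sigma\subseteq L_t$, and \emph{fails} $t$ otherwise. For each $\kappa$, it passes exactly one test of the form $(\kappa,v)$, which we denote by $\sigma[\kappa]$. If $\sigma$ fails $t$, then some type has no label in $\sigma\cap L_t$. The next lemma is the standard construction of perfect hash families from codes of large distance, see, e.g., \citet{Alon86}.

\begin{lem}\label{lem:hash}
For every $Y\subseteq L$ with $|Y|\le D$, there is $\kappa\in[K]$ such that, for all $v$, the set $Y\cap L_{(\kappa,v)}$ is contained in a selection.
\end{lem}

\begin{proof}
Two distinct polynomials of degree less than $w$ agree on fewer than $w$ points. Since $K>(w-1)\binom D2$, the distinct polynomials occurring in $Y$ take distinct values at some $\kappa\in[K]$. Then $Y\cap L_{(\kappa,v)}$ has at most one label of each type.
\end{proof}

\paragraph{Hiding Systems}
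Consider a schema with at most $s$ symbols, each of arity at most three. Suppose we are given a Horn expression $\Sigma_0$, a clause $\rho_\sigma$ for each selection $\sigma$, and a clause $\gamma_X$ for each $X\subseteq L$. The \emph{ideal theory} is
\[
\Sigma^\ast=\Sigma_0\cup\{\rho_\sigma:\sigma\text{ is a selection}\},
\]
and the \emph{targets} are the expressions $\Sigma_0\cup\{\gamma_{X_1},\dots,\gamma_{X_{n^2}}\}$ with $X_1,\dots,X_{n^2}\subseteq L$. These data form a \emph{hiding system for $\mathcal H$} if they have the following properties:
\begin{enumerate}
\item (\emph{Succinctness}) Every target has size at most $s$.
\item (\emph{Covering}) If $\sigma\subseteq X$, then $\Sigma_0\cup\{\gamma_X\}\vDash\rho_\sigma$.
\item (\emph{Rarity}) For every model $I$ of $\Sigma^\ast$ there are at most $|\dom(I)|$ subsets of $L$, each with more than $D$ elements, such that $I\models\gamma_X$ whenever $X$ includes none of them.
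\item (\emph{Separation}) For every $H\in\mathcal H$ with $\size H\le T$, some instance of size at most $s$ satisfies exactly one of $H$ and $\Sigma^\ast$.
\end{enumerate}

The teacher will pretend that the target is $\Sigma^\ast$. By covering and rarity, a random target is likely to agree with all these answers. By separation, the teacher can reject every hypothesis of size at most $T$. It matters that the separating instance has size at most $s$ even when $H$ is much larger. Otherwise the learner could enlarge its budget by provoking long counterexamples. This gives the following proposition, which is proved in the appendix.

\begin{prop}\label{prop:adversary}
Suppose that for every $w\ge2$ there is a hiding system for $\mathcal H$ whose targets belong to $\mathcal C$. Then learning $\mathcal C$ by $\mathcal H$ costs at least $s^{\Omega((\log\log s)^{1/5})}$, both from interpretations and from entailment. The small counterexamples used are the separating instances and the clauses obtained from them by Lemma~\ref{lem:clause}, respectively.
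\end{prop}

\paragraph{Lower Bound}
We can now state the first main result.

\begin{thm}\label{thm:datalog}
Learning Datalog programs with only unary and binary relations by Horn expressions costs at least $s^{\Omega((\log\log s)^{1/5})}$, both from interpretations and from entailment.
\end{thm}

To prove it, we construct a hiding system. Its schema has unary symbols $P$, $Z$ and $U_\ell$ for $\ell\in L$, and a binary symbol $F_t$ for each test $t$. A label $\ell$ is \emph{open} at an element $a$ if $U_\ell(a)$ is false. Let $O(a)$ denote the set of labels open at $a$. For $Y\subseteq L$, the conjunction
\[
\In_Y(x)={\bigwedge}_{\ell\in L\setminus Y}U_\ell(x)
\]
thus says that $O(x)\subseteq Y$. Let $\Sigma_0$ consist of the following rules, for all tests $t$, labels $\ell$, types $i$ and points $\kappa\in[K]$:
\begin{align}
F_t(x,y)&\rightarrow U_\ell(y)\qquad\text{if }\ell\notin L_t\label{r1}\\
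F_t(x,y)\wedge U_\ell(x)&\rightarrow U_\ell(y)\label{r2}\\
\In_{L_t}(x)&\rightarrow F_t(x,x)\label{r3}\\
Z(y)\wedge{\bigwedge}_{f:(i,f)\in L_t}U_{(i,f)}(x)&\rightarrow F_t(x,y)\label{r4}\\
{\bigwedge}_{v\in\mathbb F_q^w}\bigl(F_{(\kappa,v)}(x,y_v)\wedge P(y_v)\bigr)&\rightarrow P(x)\label{r5}
\end{align}
Rules~\eqref{r1} and~\eqref{r2} say that $F_t(x,y)$ implies $O(y)\subseteq O(x)\cap L_t$. Rules~\eqref{r3} and~\eqref{r4} supply an $F_t$-successor when the open labels already decide the test $t$. Rule~\eqref{r5} derives $P$ by a case distinction over the values at $\kappa$. Finally, we let
\begin{align*}
\rho_\sigma:&\quad \In_\sigma(x)\wedge Z(z)\rightarrow P(x),\\
\gamma_X:&\quad \In_X(x)\wedge Z(z)\wedge{\bigwedge}_{t}F_t(x,y_t)\rightarrow P(x),
\end{align*}
where $t$ ranges over all tests.

\begin{lem}\label{lem:cover}
These rules have the covering and rarity properties.
\end{lem}

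\begin{proof}
Let $\sigma\subseteq X$. In a model of $\Sigma_0\cup\{\gamma_X\}$, suppose that $O(a)\subseteq\sigma$ and $Z(b)$ holds. If $\sigma$ passes $t$, then~\eqref{r3} gives $F_t(a,a)$. If $\sigma$ fails $t$, then~\eqref{r4} gives $F_t(a,b)$. So $\gamma_X$ applies at $a$ and yields $P(a)$. This proves covering.

Now let $I\models\Sigma^\ast$, and suppose that $\gamma_X$ is violated by an assignment with $x\mapsto a$ and $y_t\mapsto b_t$. Then $O(a)\subseteq X$. Assume that $|O(a)|\le D$, and take $\kappa$ from Lemma~\ref{lem:hash} for $O(a)$. By~\eqref{r1} and~\eqref{r2}, each $O(b_{(\kappa,v)})$ is contained in some selection $\sigma$. As $Z$ is nonempty, $\rho_\sigma$ gives $P(b_{(\kappa,v)})$. Then~\eqref{r5} gives $P(a)$, a contradiction. Hence the sets $O(a)$ with $|O(a)|>D$ witness rarity.
\end{proof}

\begin{example}
Suppose the learner wants to know whether a set $Y$ of labels is contained in one of the hidden sets $X_j$, and asks whether the target entails $\gamma_Y$. If $|Y|\le D$, the second half of the above proof shows that $\Sigma^\ast\vDash\gamma_Y$. So a target that entails $\Sigma^\ast$ answers positively, whether or not some $X_j$ contains $Y$. If $|Y|>D$, then a sparse random set $X_j$ is very unlikely to contain $Y$.
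\end{example}

For separation, we need a supply of models of $\Sigma^\ast$. Let $\sigma$ be a selection, and let $E$ be a set of pairs $e=(O_e,p_e)$ with $\sigma\subseteq O_e\subseteq L$ and $p_e\in\{0,1\}$. The instance $M(\sigma,E)$ has domain $E\cup\{b\}$ and exactly the following facts, where $e,e'\in E$:
\begin{enumerate}
\item every fact whose arguments all equal $b$;
\item $U_\ell(e)$ if $\ell\notin O_e$, and $P(e)$ if $p_e=1$;
\item $F_t(e,b)$ if $\sigma$ fails $t$;
\item $F_t(e,e')$ if $O_{e'}\subseteq O_e\cap L_t$ and $p_{e'}\le p_e$.
\end{enumerate}

\begin{lem}\label{lem:model}
If $O_e\ne\sigma$ for all $e\in E$ with $p_e=0$, then $M(\sigma,E)\models\Sigma^\ast$.
\end{lem}

\begin{proof}
We have $O(b)=\emptyset$ and $O(e)=O_e$, so \eqref{r1}--\eqref{r3} hold by items 1 and 4. In~\eqref{r4}, $y$ must be mapped to $b$. If $x$ is mapped to $b$, the head is true. If $x$ is mapped to $e$, then $\sigma$ fails $t$ because $\sigma\subseteq O_e$, and item 3 applies.

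The remaining rules have head $P(x)$, so we need only consider $x\mapsto e$ with $p_e=0$. Every $F_{\sigma[\kappa]}$-successor of $e$ is some $e'\in E$ with $p_{e'}=0$. Hence the body of~\eqref{r5} is false at $e$. Moreover, $|O_e|>w$, so no rule $\rho_\tau$ applies at $e$.
\end{proof}

Let $I_\sigma=M(\sigma,\{(\sigma,0)\})$, and write $a$ for its element other than $b$. This instance violates $\rho_\sigma$. Let $I_\sigma^+$ be obtained from it by adding $P(a)$. It is isomorphic to $M(\sigma,\{(\sigma,1)\})$ and is therefore a model of $\Sigma^\ast$.

The next lemma is the main step. It shows that a short hypothesis which rejects all $I_\sigma$ also rejects a model of $\Sigma^\ast$ whose number of elements depends only on $K$. Let $m=2^{2^K+1}+1$.

\begin{lem}\label{lem:small}
Let $H$ be a Horn expression with $\size H\le T$ such that no $I_\sigma$ satisfies $H$. Then some model of $\Sigma^\ast$ with at most $m$ elements does not satisfy $H$.
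\end{lem}

\begin{proof}
We may assume that every $I_\tau^+$ satisfies $H$, since otherwise we are done. We also assume that distinct clauses of $H$ share no variables. For each selection $\tau$, choose a clause $\delta_\tau\in H$ and an assignment $h_\tau$ that violates it in $I_\tau$. As $h_\tau$ does not violate it in $I^+_\tau$, it maps the head of $\delta_\tau$ to $P(a)$. For a variable $y$ of a clause $\delta\in H$, let
\[
\mathcal A_y=\{\tau:\delta_\tau=\delta\text{ and }h_\tau(y)=a\}.
\]
There are at most $2T<n^w$ variables. So we can fix a selection $\sigma$ such that no $\mathcal A_y$ equals $\{\sigma\}$. Write $\delta_\sigma$ as $\beta\rightarrow P(x)$. From now on we consider only variables of this clause.

In $I_\tau$, a fact $F_t(c,c')$ has $c'=a$ if and only if $c=a$ and $\tau$ passes $t$. Consequently,
\begin{equation}\label{eq:edge}
\mathcal A_{y'}=\{\tau\in\mathcal A_y:\tau\text{ passes }t\}\qquad\text{for every atom }F_t(y,y')\text{ of }\beta.
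\end{equation}
Write $y\leadsto y'$ if the binary atoms of $\beta$ contain a directed path, possibly empty, from $y$ to $y'$. Let $V=\{y:\sigma\in\mathcal A_y\}$ and $W=\{y\in V:x\leadsto y\}$. Note that $x\in W$. If $y\in W$, then applying~\eqref{eq:edge} along a path from $x$ to $y$ shows that $\sigma$ passes all tests on the path, and that
\[
\mathcal A_y=\{\tau\in\mathcal A_x:\tau[\kappa]=\sigma[\kappa]\text{ for all }\kappa\in J\}
\]
for some $J\subseteq[K]$. So there are at most $2^K$ different sets $\mathcal A_y$ with $y\in W$. For $y\in V$, let
\[
\mathcal B_y=\{\sigma\}\cup\bigcup\{\mathcal A_{y'}:y'\in W\text{ and }y\leadsto y'\}.
\]
There are at most $2^{2^K}$ different sets $\mathcal B_y$. By~\eqref{eq:edge} we have $\mathcal B_y\subseteq\mathcal A_y$, with equality if $y\in W$.

Let $O_y$ be the set of labels that occur in the selections of $\mathcal B_y$. Define
\[
g(y)=\begin{cases}(O_y,0)&\text{if }y\in W,\\ (O_y,1)&\text{if }y\in V\setminus W,\\ b&\text{otherwise,}\end{cases}
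\]
and let $M=M(\sigma,g(V))$. This instance has at most $m$ elements. If $y\in W$, then by the choice of $\sigma$ the set $\mathcal B_y=\mathcal A_y$ contains a second selection, so $O_y\neq\sigma$. By Lemma~\ref{lem:model}, $M\models\Sigma^\ast$.

Since $P(g(x))$ is false in $M$, it remains to show that $g$ satisfies $\beta$. Atoms with no variable in $V$ are mapped to facts about $b$, which are true. As $h_\sigma$ satisfies $\beta$ in $I_\sigma$, every other atom has one of the following forms.
\begin{enumerate}
\item $U_\ell(y)$ with $y\in V$. For each $\tau\in\mathcal A_y$ the fact $U_\ell(a)$ holds in $I_\tau$, so $\ell\notin\tau$. Since $\mathcal B_y\subseteq\mathcal A_y$, we get $\ell\notin O_y$.
\item $F_t(y,y')$ with $y\in V$ and $y'\notin V$. By~\eqref{eq:edge}, $\sigma$ fails $t$, so $F_t(g(y),b)$ holds.
\item $F_t(y,y')$ with $y,y'\in V$. Then $\mathcal B_{y'}\subseteq\mathcal B_y$ by definition, and all members of $\mathcal B_{y'}$ pass $t$ by~\eqref{eq:edge}. Hence $O_{y'}\subseteq O_y\cap L_t$. Moreover, $y\in W$ implies $y'\in W$. So $F_t(g(y),g(y'))$ holds.
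\end{enumerate}
Thus $g$ violates $\delta_\sigma$ in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:datalog}]
Covering and rarity hold by Lemma~\ref{lem:cover}. Let $\size H\le T$. If some $I_\sigma$ satisfies $H$, it separates $H$ from $\Sigma^\ast$. Otherwise Lemma~\ref{lem:small} provides a separating instance. The targets, and all instances with at most $m$ elements, have size at most $s$; the count is given in the appendix. So we have a hiding system, and Proposition~\ref{prop:adversary} applies.
\end{proof}

The numbers of clauses and of variables of a target are at most linear in its size. We thus obtain the following answer to Khardon's question.

\begin{cor}
Even for arity two, no learner for function-free Horn expressions has query complexity polynomial in the number of relation symbols, the number of clauses, the number of variables per clause and the size of the counterexamples.
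\end{cor}

\section{Datalog over a Fixed Schema}

The schema used above grows with the target. In this section, we show that this growth is not the source of the hardness. Let $\mathscr S_0$ consist of a unary symbol $\mathit{Start}$, binary symbols $\mathit{Next}$ and $R_1$, and a ternary symbol $R_2$.

\begin{thm}\label{thm:fixed}
Learning Datalog programs over $\mathscr S_0$ by Horn expressions costs at least $s^{\Omega((\log\log s)^{1/5})}$, both from interpretations and from entailment.
\end{thm}

\paragraph{Encoding}
Let $Q_1,\dots,Q_N$ list the relation symbols of the last section, with $Q_1=P$. We represent $Q_i$ by the $i$-th element of a path. Below, $R$ stands for $R_1$ or $R_2$, according to the number of arguments. Let
\[
\pi(\bar z)=\mathit{Start}(z_1)\wedge\mathit{Next}(z_1,z_2)\wedge\dots\wedge\mathit{Next}(z_{N-1},z_N).
\]
For a Datalog rule $\delta$, let $\widehat\delta$ be obtained by replacing each atom $Q_i(\bar x)$ with $R(z_i,\bar x)$ and adding $\pi(\bar z)$ to the body, where $\bar z$ are fresh variables. Let $\Gamma$ consist of the rules
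\[
\pi(\bar z)\wedge\pi(\bar z')\wedge R(z_i,\bar x)\rightarrow R(z'_i,\bar x)
\]
for $i\in[N]$, where $\bar x$ is a tuple of distinct variables whose length is the arity of $Q_i$. The new system consists of the program $\Gamma\cup\{\widehat\delta:\delta\in\Sigma_0\}$ and the rules $\widehat\rho_\sigma$ and $\widehat\gamma_X$. Let $\widehat\Sigma^\ast$ be its ideal theory.

Given an $\mathscr S_0$-instance $J$ and a tuple $\bar c$ satisfying $\pi$, let $J[\bar c]$ be the instance with the same domain in which $Q_i(\bar a)$ holds iff $R(c_i,\bar a)$ holds in $J$. By construction,
\begin{equation}\label{eq:decode}
J\models\widehat\delta\quad\text{iff}\quad J[\bar c]\models\delta\text{ for all }\bar c\text{ satisfying }\pi.
\end{equation}
If $J\models\Gamma$, then $J[\bar c]$ does not depend on $\bar c$.

Conversely, let $I$ be an instance over $Q_1,\dots,Q_N$. The instance $\widehat I$ has the additional elements $c_1,\dots,c_N$ and $\ast$, and the following facts: those of $\pi(\bar c)$; the loop $\mathit{Next}(\ast,\ast)$; the fact $R(c_i,\bar a)$ for each fact $Q_i(\bar a)$ of $I$; and $R(\ast,\bar a)$ for all tuples $\bar a$ over $\dom(I)$ of length one or two. Only $\bar c$ satisfies $\pi$ in $\widehat I$, and $\widehat I[\bar c]$ is $I$ together with elements that occur in no fact. Such elements do not affect Datalog rules. Hence $\widehat I\models\widehat\Sigma^\ast$ iff $I\models\Sigma^\ast$.

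\paragraph{Lower Bound}
A hypothesis over $\mathscr S_0$ can quantify over the encoded relation symbols, which might let one clause stand for many. The element $\ast$ makes such quantification useless, as the following proof shows.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We verify that the new system is a hiding system. The sizes are counted in the appendix. Covering follows from~\eqref{eq:decode} and Lemma~\ref{lem:cover}. For rarity, let $J\models\widehat\Sigma^\ast$. If no tuple satisfies $\pi$, then $J$ satisfies every $\widehat\gamma_X$. Otherwise $J[\bar c]$ is a model of $\Sigma^\ast$ that is independent of $\bar c$, and the sets given by Lemma~\ref{lem:cover} for it also work for $J$.

For separation, let $\size H\le T$. We are done if some $\widehat{I_\tau}$ satisfies $H$, or if some $\widehat{I_\tau^+}$ does not. Otherwise, for each $\tau$ there are a clause $\delta_\tau\in H$ and an assignment $h_\tau$ that violates it in $\widehat{I_\tau}$ and maps its head to $R_1(c_1,a)$.

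Fix a clause $\delta$ that occurs as some $\delta_\tau$, and let $R_1(z,x)$ be its head. Call a variable of $\delta$ a \emph{code variable} if it occurs in a $\mathit{Start}$- or $\mathit{Next}$-atom or as the first argument of an $R$-atom. Every $h_\tau$ with $\delta_\tau=\delta$ maps the code variables into $\{c_1,\dots,c_N,\ast\}$ and all other variables into $\{a,b\}$. Call a code variable \emph{anchored} if an undirected path of $\mathit{Next}$-atoms, possibly empty, joins it to $z$ or to a variable in a $\mathit{Start}$-atom. The latter variables are all mapped to $c_1$. Each $c_i$ has at most one $\mathit{Next}$-successor and at most one $\mathit{Next}$-predecessor, and neither is $\ast$. So every anchored variable $u$ is mapped to an element $c_{i(u)}$ that does not depend on $\tau$.

Let $\delta^\circ$ be the clause with head $P(x)$ whose body contains $Q_{i(u)}(\bar y)$ for each body atom $R(u,\bar y)$ of $\delta$ with $u$ anchored. Then $h_\tau$ violates $\delta_\tau^\circ$ in $I_\tau$. The clauses $\delta^\circ$ form a Horn expression of size at most $T$. By Lemma~\ref{lem:small}, some assignment $g$ violates some $\delta^\circ$ in a model $M$ of $\Sigma^\ast$ with at most $m$ elements.

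Extend $g$ by mapping each anchored variable $u$ to $c_{i(u)}$, every other code variable to $\ast$, and any remaining variable to an arbitrary element of $M$. A code variable that is not anchored occurs in no $\mathit{Start}$-atom and shares no $\mathit{Next}$-atom with an anchored one. Hence the extension satisfies the body of $\delta$ in $\widehat M$, while the head $R_1(c_1,g(x))$ is false. So $\widehat M$ separates $H$ from $\widehat\Sigma^\ast$, and Proposition~\ref{prop:adversary} applies.
\end{proof}

\section{Ontologies with Inverse Roles}

We now turn to $\ELI$. The construction for Datalog does not apply here, for two reasons. Rules~\eqref{r3} and~\eqref{r4} have binary heads, and the separating instances contain cycles, so they do not yield $\ELI$-inclusions. We address both by replacing each edge with a step forward followed by a step backward. Such a pair of steps can return to its starting point even in a tree.

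\begin{thm}\label{thm:eli}
Learning $\ELI$-ontologies by $\ELI$-ontologies costs at least $s^{\Omega((\log\log s)^{1/5})}$, both from interpretations and from entailment. In particular, $\ELI$ is not polynomial query learnable.
\end{thm}

\paragraph{The Ontologies}
We use the symbols $P$, $U_\ell$ and $F_t$, and read $\In_Y$ as a concept. Two elements, possibly equal, are \emph{$t$-neighbors} if they have a common $F_t$-successor. A \emph{$t$-child} of $a$ is a $t$-neighbor $a'$ of $a$ with $O(a')\subseteq L_t$. The concept
\[
\langle t\rangle C=\exists F_t.\exists F_t^-.(\In_{L_t}\sqcap C)
\]
says that some $t$-child satisfies $C$. In this section, $\Sigma_0$ consists of the following inclusions, for all $t$, $\ell$, $i$ and $\kappa$:
\begin{align}
\In_{L_t}\sqcap\exists F_t.\exists F_t^-.U_\ell&\sqsubseteq U_\ell\label{e1}\\
\Sqcap\nolimits_{f}\,U_{(i,f)}&\sqsubseteq U_\ell\label{e2}\\
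\Sqcap\nolimits_{v}\,\langle(\kappa,v)\rangle P&\sqsubseteq P\label{e3}
\end{align}
By~\eqref{e1}, a $t$-child $a'$ of $a$ has $O(a')\subseteq O(a)\cap L_t$. By~\eqref{e2}, if some type has no open label at an element, then no label is open there. With $t$ ranging over all tests, let
\[
C_0=\Sqcap\nolimits_t\,\exists F_t.\top,\qquad C_1=\Sqcap\nolimits_t\,\langle t\rangle C_0,\qquad C_2=\Sqcap\nolimits_t\,\langle t\rangle C_1.
\]
Let $\rho_\sigma$ be $\In_\sigma\sqcap C_1\sqsubseteq P$, let $\gamma_X$ be $\In_X\sqcap C_2\sqsubseteq P$, and let $\Sigma^\ast$ be the resulting ideal theory.

\begin{lem}\label{lem:elicover}
These inclusions have the covering and rarity properties.
\end{lem}

\begin{proof}
For covering, it suffices to show that, in a model of $\Sigma_0$, every element $a$ satisfying $\In_\sigma\sqcap C_1$ satisfies $C_2$. If $\sigma$ passes $t$, then $a$ is its own $t$-child, and it satisfies $C_1$. If $\sigma$ fails $t$, take a $t$-child $a'$ that satisfies $C_0$. By~\eqref{e1} we have $O(a')\subseteq\sigma\cap L_t$, so $O(a')=\emptyset$ by~\eqref{e2}. Then $a'$ is its own $t'$-child for every test $t'$, and hence satisfies $C_1$.

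For rarity, suppose that $\gamma_X$ is violated at $a$ in a model of $\Sigma^\ast$. Then $O(a)\subseteq X$. Assume that $|O(a)|\le D$, and take $\kappa$ from Lemma~\ref{lem:hash}. For each $v$, some $(\kappa,v)$-child of $a$ satisfies $C_1$. Its open labels lie in a selection $\sigma$, so it satisfies $P$ by $\rho_\sigma$. Now~\eqref{e3} gives $P(a)$, a contradiction. Hence the sets $O(a)$ with $|O(a)|>D$ witness rarity.
\end{proof}

\paragraph{Tree Models}
Let $\mathcal A$ be a set of selections and $\sigma\in\mathcal A$. For a word $u$ over $[K]$, let
\[
\mathcal A[u]=\{\tau\in\mathcal A:\tau[\kappa]=\sigma[\kappa]\text{ for all letters }\kappa\text{ of }u\}.
\]
We define \emph{nodes} inductively. The empty word $\varepsilon$ is a node, and $u\kappa$ is a node if $u$ is a node and $2\le|\mathcal A[u\kappa]|<|\mathcal A[u]|$. The letters of a node are distinct, so there are at most $(K+1)^K$ nodes. The instance $\mathfrak T(\sigma,\mathcal A)$ consists of the nodes and, for each node $u$ and test $t$, the following:
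\begin{enumerate}
\item a new \emph{connector} $c_{u,t}$ and the fact $F_t(u,c_{u,t})$;
\item the fact $F_t(u\kappa,c_{u,t})$, if $t=\sigma[\kappa]$ and $u\kappa$ is a node;
\item if $\sigma$ fails $t$, a new \emph{sink} $b_{u,t}$ and the fact $F_t(b_{u,t},c_{u,t})$, together with a new \emph{private} connector $d$ and the fact $F_{t'}(b_{u,t},d)$ for each test $t'$.
\end{enumerate}
A node $u$ satisfies $U_\ell$ iff $\ell$ occurs in no selection of $\mathcal A[u]$, and it does not satisfy $P$. Sinks satisfy all unary symbols, and connectors satisfy none. The instance is tree-shaped.

Let $\mathfrak T_\sigma=\mathfrak T(\sigma,\{\sigma\})$, whose only node is $\varepsilon$, and let $\mathfrak T_\sigma^+$ be obtained by adding $P(\varepsilon)$.

\begin{lem}\label{lem:tree}
The instance $\mathfrak T_\sigma$ violates $\rho_\sigma$. The instance $\mathfrak T^+_\sigma$ is a model of $\Sigma^\ast$, and so is $\mathfrak T(\sigma,\mathcal A)$ if $|\mathcal A|\ge2$.
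\end{lem}

\begin{proof}
In $\mathfrak T_\sigma$, the node $\varepsilon$ has a $t$-child satisfying $C_0$ for every $t$, namely itself or $b_{\varepsilon,t}$. So $\rho_\sigma$ is violated.

For the other claims, note that sinks satisfy every right-hand side in $\Sigma^\ast$, and connectors satisfy no left-hand side. So consider a node $u$. Inclusion~\eqref{e2} does not apply, since $\sigma\subseteq O(u)$. For~\eqref{e1}, suppose that $O(u)\subseteq L_t$. Then all of $\mathcal A[u]$ passes $t$. Hence $t=\sigma[\kappa]$ for some $\kappa$, and $u\kappa$ is not a node. So the only $t$-neighbors of $u$ are $u$ itself and possibly the node $u'$ with $u=u'\kappa$. Every label open at $u$ is open at these elements, so~\eqref{e1} holds.

The remaining inclusions have right-hand side $P$, which settles the case of $\mathfrak T_\sigma^+$. In $\mathfrak T(\sigma,\mathcal A)$, all $\sigma[\kappa]$-neighbors of $u$ are nodes, so~\eqref{e3} does not apply. If $|\mathcal A|\ge 2$, then $|\mathcal A[u]|\ge2$, so no $\rho_\tau$ applies either.
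\end{proof}

\paragraph{Lower Bound}
With these models we can establish separation.

\begin{proof}[Proof of Theorem~\ref{thm:eli}]
Covering and rarity hold by Lemma~\ref{lem:elicover}, and the sizes are counted in the appendix. Let $H$ be an $\ELI$-ontology with $\size H\le T$. We find a tree-shaped separating instance, so that Lemma~\ref{lem:clause} yields an $\ELI$-inclusion. The theorem then follows from Proposition~\ref{prop:adversary}.

By Lemma~\ref{lem:tree}, we are done if some $\mathfrak T_\tau$ satisfies $H$ or some $\mathfrak T_\tau^+$ does not. Otherwise, for each $\tau$ there are an inclusion $\delta_\tau\in H$ and an assignment $h_\tau$ that violates it in $\mathfrak T_\tau$ and maps its head to $P(\varepsilon)$.

Consider an inclusion $\delta$ that occurs as some $\delta_\tau$. Its body is a tree rooted at the head variable $x$. In $\mathfrak T_\tau$, every edge leads from a node or sink to a connector. Each connector has edges of only one relation, and it has no unary facts. Therefore, each edge of the body leads from a variable of even depth to one of odd depth. A variable of odd depth occurs in no unary atom, and all its edges carry the same symbol $F_t$. For a variable $y$ of even depth, let
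\[
\mathcal A_y=\{\tau:\delta_\tau=\delta\text{ and }\tau\text{ passes every test on the path from }x\text{ to }y\}.
\]
If $\tau$ passes $t$, then the only $t$-neighbor of $\varepsilon$ in $\mathfrak T_\tau$ is $\varepsilon$. Hence
\begin{equation}\label{eq:root}
h_\tau(y)=\varepsilon\qquad\text{for all }\tau\in\mathcal A_y.
\end{equation}
Over all inclusions of $H$ there are at most $2T<n^w$ sets $\mathcal A_y$. Fix $\sigma$ such that none of them equals $\{\sigma\}$. Let $x$ be the head variable of $\delta_\sigma$, and let $\mathcal A=\mathcal A_x$. Then $\sigma\in\mathcal A$ and $|\mathcal A|\ge2$, so $\mathfrak T(\sigma,\mathcal A)\models\Sigma^\ast$.

We define a map $g$ from the body of $\delta_\sigma$ to $\mathfrak T(\sigma,\mathcal A)$, starting with $g(x)=\varepsilon$. For each $y$ of even depth we maintain the following invariant: if $\sigma\in\mathcal A_y$, then $g(y)$ is a node with $\mathcal A[g(y)]=\mathcal A_y$, and otherwise $g(y)$ is a sink. Suppose $g(y)$ is defined. Let $z$ be a variable directly below $y$, joined to it by $F_t$, and let $y'$ range over the variables directly below $z$.
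\begin{enumerate}
\item If $g(y)$ is a sink, map $z$ to its private connector for $t$, and let $g(y')=g(y)$.
\item If $g(y)$ is a node $u$ and $\sigma$ fails $t$, let $g(z)=c_{u,t}$ and $g(y')=b_{u,t}$.
\item If $g(y)$ is a node $u$ and $t=\sigma[\kappa]$, let $g(z)=c_{u,t}$. Here $\mathcal A_{y'}=\mathcal A[u\kappa]$, and this set has at least two elements by the choice of $\sigma$. If it equals $\mathcal A[u]$, let $g(y')=u$. Otherwise $u\kappa$ is a node, and we let $g(y')=u\kappa$.
\end{enumerate}
This preserves the invariant and satisfies all binary atoms. Unary atoms hold at sinks. If $g(y)$ is a node, then by~\eqref{eq:root} every unary atom on $y$ has the form $U_\ell(y)$, where $\ell$ occurs in no selection of $\mathcal A_y=\mathcal A[g(y)]$. So it holds at $g(y)$. As $P(\varepsilon)$ is false, $g$ violates $\delta_\sigma$, and $\mathfrak T(\sigma,\mathcal A)$ separates $H$ from $\Sigma^\ast$.
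\end{proof}

\section{Conclusion and Related Work}

We have shown that the polynomial query learnability of propositional Horn theories does not extend to Datalog of arity two, to Datalog over a fixed schema, or to $\ELI$. Two limits of these results should be noted. The bounds are superpolynomial but far from exponential, so the exact query complexity remains open. Moreover, as in the work cited above, hypotheses must use the schema of the target. With auxiliary relation symbols the rules $\rho_\sigma$ can be written succinctly, and our argument does not cover a setting that allows them.

Answering queries according to a concept outside the target class is a classical method. It underlies the approximate fingerprints of \citet{Angluin90} and the characterizations of polynomial query learnability by certificates due to \citet{Hegedus95} and \citet{HPRW96}. Proposition~\ref{prop:adversary} is a probabilistic instance of that method. \citet{KLOW18} combined a known background ontology with a hidden inclusion to show that $\mathcal{EL}$ is not polynomial query learnable. Their targets have existential quantifiers in rule heads, which none of our languages allows. For first-order Horn expressions, \citet{Khardon99} and \citet{AK06a} derived polynomial lower bounds from the VC-dimension. \citet{AK06b} showed that pairing-based algorithms can need exponentially many queries, whereas our bounds apply to every learner.

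\begin{thebibliography}{99}

\bibitem[Alon(1986)]{Alon86}
Alon, N. 1986. Explicit construction of exponential sized families of $k$-independent sets. \emph{Discrete Mathematics} 58(2).

\bibitem[Angluin(1988)]{Angluin88}
Angluin, D. 1988. Queries and concept learning. \emph{Machine Learning} 2(4).

\bibitem[Angluin(1990)]{Angluin90}
Angluin, D. 1990. Negative results for equivalence queries. \emph{Machine Learning} 5.

\bibitem[Angluin et~al.(1992)]{AFP92}
Angluin, D.; Frazier, M.; and Pitt, L. 1992. Learning conjunctions of Horn clauses. \emph{Machine Learning} 9.

\bibitem[Arias and Khardon(2002)]{AK02}
Arias, M.; and Khardon, R. 2002. Learning closed Horn expressions. \emph{Information and Computation} 178(1).

\bibitem[Arias and Khardon(2006a)]{AK06a}
Arias, M.; and Khardon, R. 2006a. Complexity parameters for first order classes. \emph{Machine Learning} 64.

\bibitem[Arias and Khardon(2006b)]{AK06b}
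Arias, M.; and Khardon, R. 2006b. The subsumption lattice and query learning. \emph{Journal of Computer and System Sciences} 72(1).

\bibitem[Frazier and Pitt(1993)]{FP93}
Frazier, M.; and Pitt, L. 1993. Learning from entailment: An application to propositional Horn sentences. In \emph{Proc.\ ICML}.

\bibitem[Heged\H{u}s(1995)]{Hegedus95}
Heged\H{u}s, T. 1995. Generalized teaching dimensions and the query complexity of learning. In \emph{Proc.\ COLT}.

\bibitem[Hellerstein et~al.(1996)]{HPRW96}
Hellerstein, L.; Pillaipakkamnatt, K.; Raghavan, V.; and Wilkins, D. 1996. How many queries are needed to learn? \emph{Journal of the ACM} 43(5).

\bibitem[Khardon(1999)]{Khardon99}
Khardon, R. 1999. Learning function-free Horn expressions. \emph{Machine Learning} 37(3).

\bibitem[Konev et~al.(2018)]{KLOW18}
Konev, B.; Lutz, C.; Ozaki, A.; and Wolter, F. 2018. Exact learning of lightweight description logic ontologies. \emph{Journal of Machine Learning Research} 18(201). arXiv:1709.07314.

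\bibitem[ten Cate et~al.(2013)]{CDK13}
ten Cate, B.; Dalmau, V.; and Kolaitis, P.~G. 2013. Learning schema mappings. \emph{ACM Transactions on Database Systems} 38(4).

\end{thebibliography}

\section{Appendix: Detailed Proofs}

\subsection{Proof of Proposition~\ref{prop:adversary}}

\begin{proof}
Fix $w$ and a hiding system. We first assign to every query of size at most $T$ an \emph{ideal answer}, which does not depend on the target. Some answers come with a \emph{witness}, which is a model of $\Sigma^\ast$.
\begin{enumerate}
\item For an instance $I$, answer whether $I\models\Sigma^\ast$. If so, the witness is $I$.
\item For a clause $\delta$, answer whether $\Sigma^\ast\vDash\delta$. If not, the witness is a model of $\Sigma^\ast$ that violates $\delta$ and has at most $3\size\delta$ elements.
\item For a hypothesis $H$, take a separating instance $I$ of size at most $s$. In learning from interpretations, return $I$. In learning from entailment, return the clause $\delta$ given by Lemma~\ref{lem:clause} for $I$ and whichever of $H$ and $\Sigma^\ast$ is false in $I$. If $I\models\Sigma^\ast$, the witness is $I$.
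\end{enumerate}

An ideal answer is correct for a target $\Sigma$ whenever $\Sigma\vDash\Sigma^\ast$ and the witness, if there is one, satisfies $\Sigma$. This is immediate except for the clause $\delta$ in item 3. There, if $I\models H$, then $H\not\vDash\delta$, while $\Sigma\vDash\Sigma^\ast\vDash\delta$. If $I\models\Sigma^\ast$, then $H\vDash\delta$, while the witness $I$ shows that $\Sigma\not\vDash\delta$.

Fix a learner and its random choices. Run it with the ideal answers for as long as the total size of its queries is at most $T$. In this run it does not succeed, and all counterexamples have size at most $s$. The witness for a query of size $k\ge1$ has at most $\max(3k,s)\le sk$ elements. So the witnesses of the run have at most $sT$ elements in total.

Now choose $X_1,\dots,X_{n^2}$ by putting each label into each set independently with probability $1/q$, and let $\Sigma$ be the resulting target. A given selection is contained in a given $X_j$ with probability $q^{-w}=1/n$. By covering,
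\[
\Pr[\Sigma\not\vDash\Sigma^\ast]\le n^w(1-1/n)^{n^2}\le n^we^{-n}\le1/4.
\]
By rarity, there are at most $sT$ sets of more than $D$ labels such that all witnesses satisfy $\Sigma$ unless some $X_j$ includes one of these sets. The sets do not depend on the $X_j$. Therefore
\[
\Pr[\text{some witness violates }\Sigma]\le sT\,n^2q^{-D-1}=q^{w^2+7w-D-1}=1/q\le1/4.
\]
So all answers in the run are correct for $\Sigma$ with probability at least $1/2$.

This holds for every outcome of the learner's random choices. By averaging, there is a single target $\Sigma$ for which it holds with probability at least $1/2$ over those choices. By succinctness, $\size\Sigma\le s$. Let the teacher give the ideal answer whenever it is defined and correct for $\Sigma$, and any correct answer otherwise. Then, with probability at least $1/2$, the learner neither succeeds nor sees a counterexample of size greater than $s$ while its queries have total size at most $T$. As $w$ is arbitrary and $T=s^{\Omega((\log\log s)^{1/5})}$, the proposition follows.
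\end{proof}

\subsection{Size Bounds for Theorems~\ref{thm:datalog}, \ref{thm:fixed} and~\ref{thm:eli}}

Below we bound each size by $c\,n^5$, where $c$ depends only on $K$ and $c\le2^{2^{2K}}<n$. This gives the required bound $s=n^6$. We use $2\le w<K<n$ throughout.

\paragraph{Theorem~\ref{thm:datalog}}
The schema has $N=(w+K)n+2\le3Kn$ symbols. A target has at most
\[
2wKn^2+(w+1)Kn+K+n^2\le6K^2n^2
\]
rules, each of size at most $N$. So its size is at most $19K^3n^3$. An instance with at most $m$ elements has size at most $m+Nm^2\le4Km^2n$.

\paragraph{Theorem~\ref{thm:fixed}}
The encoding adds $N$ atoms to each rule, and $\Gamma$ has $N$ rules of size $2N+2$. So a target has size at most $64K^3n^3$. For an instance $I$ with at most $m$ elements,
\[
\size{\widehat I}\le\size I+2(N+1)+m+m^2\le14Km^2n.
\]

\paragraph{Theorem~\ref{thm:eli}}
The concept $\langle t\rangle C$ has at most $wn+2$ more atoms than $C$. Hence $C_0$, $C_1$ and $C_2$ have at most $Kn$, $3K^2n^2$ and $4K^3n^3$ atoms, respectively, and $\size{\gamma_X}\le5K^3n^3$. The ontology $\Sigma_0$ has $wKn^2$ inclusions~\eqref{e1} of size at most $wn+4$, $w^2n$ inclusions~\eqref{e2} of size $n+1$, and $K$ inclusions~\eqref{e3} of size at most $n(wn+3)+1$. So $\size{\Sigma_0}\le5K^3n^3$, and a target has size at most $10K^3n^5$.

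In $\mathfrak T(\sigma,\mathcal A)$, each node, together with its connectors, its sinks and their private connectors, contributes at most
\[
2+wn+Kn(5+wn+2Kn)\le10K^2n^2
\]
elements and facts. This count includes a possible fact $P(\varepsilon)$. So all the separating trees have size at most $10K^2(K+1)^Kn^2$.

\end{document}
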